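\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\hV}{\widehat V}
\newcommand{\hT}{\widehat T}
\newcommand{\hE}{\widehat E}
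\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Stokes matrices for arbitrary hypergeometric parameters]{Stokes matrices for confluent hypergeometric equations with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Stokes matrices of the generalized confluent hypergeometric equation for all complex parameters and every order of ramification. The equation may be reducible, with logarithms of any order in its formal solutions. The result is a closed formula in terms of residues of rational functions. Besides the eigenvalues of the local monodromies, it involves only the order in which parameters that are congruent modulo the integers follow each other. We derive a normal form and decide when two equations have equivalent Stokes matrices. We also give conditions for integral or real entries, and determine exactly when the formula found by Hien for non-resonant parameters remains true.
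\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The generalized hypergeometric equations are among the few linear differential equations of arbitrary order whose global behaviour one can hope to describe completely. As in Katz's book \cite{Ka}, we write them by means of the operator
\begin{equation}\label{eq:P}
P=\lambda\prod_{i=1}^n(z\partial_z-\alpha_i)-z\prod_{j=1}^m(z\partial_z-\beta_j),
\qquad \alpha\in\C^n,\ \beta\in\C^m,\ \lambda\in\C^\times .
\end{equation}
This article is about the confluent case $d:=n-m\ge1$. The origin is then a regular singular point and infinity is an irregular one. The germ at infinity is classified by its formal type and its Stokes matrices. After the substitution $z=\tau^d$, these matrices can be collected in a pair $[S_+,S_-]$. The parameters are called \emph{non-resonant} if no difference $\alpha_i-\beta_j$ is an integer, which is the condition for irreducibility.

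The Stokes matrices are known under various restrictions. Duval and Mitschi \cite{DM} computed them, also for reducible equations, when the $\beta_j$ are pairwise incongruent modulo $\Z$. Hien \cite{Hi} allowed congruent $\beta_j$, but assumed that the parameters are non-resonant, that $d\alpha_i\notin\Z$ for all $i$, and that the equation is not Kummer induced. He combined the Fourier transform of \cite{DHMS} with Levelt's description of the regular singular case \cite{BH}. For $d=1$ he obtained closed formulae in companion form and in Jordan form, and for $d\ge2$ an expression by products of powers of companion matrices. Recently, Coulomb \cite{Co} treated repeated parameters for every $d$, in terms of Gamma and polygamma functions. The expansion matrix on which his computation rests \cite[Theorem 6.6]{Co} is obtained under the assumptions that congruent parameters of the same kind are equal, and that no $\alpha_i$ is resonant, apart from at most one simple exponent. Equations coming from quantum cohomology are treated in \cite{Gu,CP,TV}. Fields of definition in the irreducible case are the subject of \cite{BHHS}, and decompositions and Galois groups of reducible operators are studied in \cite{Bo}.

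Here we remove all restrictions on the parameters. The difficulty is that a resonant equation is not determined by the eigenvalues of its local monodromies. For $n=3$, $m=2$ and integer parameters there are already eight inequivalent pairs $[S_+,S_-]$, although all eigenvalues are equal to $1$ (Example~\ref{ex:eight}). So no formula in the eigenvalues alone can cover all cases.

We replace rigidity by an explicit presentation of the space of solutions. List the parameters by increasing real part. Every place at which this list can be cut determines a Mellin--Barnes integral whose two families of poles are disjoint, however resonant the parameters are. Neighbouring integrals satisfy a two-term relation, and these relations turn out to be the only ones. The use of such integrals goes back to Barnes and Meijer, and it is familiar that the monodromy acts on them through a periodic factor in the integrand \cite{GM,Mo,TV}. The solutions with prescribed exponential behaviour are obtained by truncating Taylor series. For $m=0$, these truncations are the Stokes bases of Guzzetti \cite{Gu} and Tarasov--Varchenko \cite{TV}.

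To state the main result, put
\[
\chi_A(X)=\prod_{i=1}^n(X-e^{-2\pi\ii\alpha_i}),\quad
\chi_B(X)=\prod_{j=1}^m(X-e^{-2\pi\ii\beta_j}),\quad
F=\frac{\chi_A}{\chi_B},\quad \kappa=-F(0).
\]
In the list above, let the $\alpha$'s come first in case of a tie. The list consists of alternating blocks $I_0,J_1,I_1,\dots,J_r,I_r$ of $\alpha$'s and $\beta$'s, where $I_0$ and $I_r$ may be empty. Accordingly, $\chi_A=A_0\cdots A_r$ and $\chi_B=B_1\cdots B_r$. Let $W$ be the $\C[X^{\pm1}]$-module with generators $v_1,\dots,v_r$ and relations $B_jv_j=A_{j-1}v_{j-1}$, where $v_0=0$. It has dimension $m$. Let $M$ be multiplication by $X$ on $W$, and define a vector and a linear form by
\[
u=A_rv_r,\qquad \xi(X^kv_j)=\Big\langle X^k\,\frac{A_0\cdots A_{j-1}}{B_1\cdots B_j}\Big\rangle ,
\]
where $\langle Q\rangle$ is the sum of the residues of $Q\,dX/X$ on $\C^\times$. In the basis formed by the $X^kv_j$ with $0\le k<\deg B_j$, the matrix $M$ is block triangular, with the companion matrices of the $B_j$ on the diagonal.

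\begin{introthm}[=Theorem \ref{thm:main} and Corollary \ref{cor:factors}]
Let $\alpha$, $\beta$ and $\lambda$ be arbitrary. The space of formal solutions at infinity is the sum of $W$, on which the formal monodromy is $M$, and of $d$ lines spanned by exponential solutions $\hE_l$. For $d=1$, the Stokes matrices are
\[
S_+=\left(\begin{array}{c|c}1_m&u\\\hline0&1\end{array}\right),\qquad
S_-=\left(\begin{array}{c|c}M&0\\\hline\xi&\kappa\end{array}\right).
\]
For every $d$, the Stokes matrix between any two generic directions $x$ and $y$ maps a formal solution $f$, with component $f_W$ in $W$, to
\[
f_W-[Q]_{y-d/2}(M)\,u+\sum_{|l-y|<d/2}\big\langle p^{\,d/2-y}_{d-l}\,Q\big\rangle\,\hE_l,
\qquad Q=\frac{R_x(f)}{F}.
\]
Here $[Q]_{y-d/2}$ and $p^{\,d/2-y}_{d-l}$ are truncated expansions of $Q$ and $F$ (Notations \ref{not:rat} and \ref{not:p}), and $R_x(f)$ is the explicit rational function \eqref{eq:Rx}.
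\end{introthm}

Hien's companion form is the case $d=r=1$, $A_0=1$. We also extend his Jordan form to all parameters and all $d$. For $b\in\C^\times$, the parameters $\gamma$ with $e^{-2\pi\ii\gamma}=b$, read in the order of the list, spell a word $w_b$ in the two letters $\alpha,\beta$. Proposition~\ref{prop:tree} expresses $M$, $u$ and $\xi$ through these words. The words contain some redundant information. To remove it, apply the reductions
\[
\alpha^q\beta^q\alpha^q\to\alpha^q,\qquad \beta^q\alpha^q\beta^q\to\beta^q\qquad(q\ge1)
\]
to $w_b$ as long as possible. Let $w_b^\circ$ be the remaining word and $\mathcal Q_b$ the multiset of the integers $q$ used.

\begin{introthm}[=Theorem \ref{thm:normal}]
The germ of \eqref{eq:P} at infinity is the direct sum of an indecomposable hypergeometric system with words $w_b^\circ$ and of regular singular systems whose monodromies are the Jordan blocks of eigenvalue $b$ and size $q\in\mathcal Q_b$. For fixed $\lambda$, the family $(w_b^\circ,\mathcal Q_b)_{b\in\C^\times}$ is a complete invariant of the germ.
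\end{introthm}

The combinatorial tools behind this normal form are known from elsewhere: the persistence module of the sublevel sets of a path \cite{EH}, and rainflow cycle counting \cite{Ry}. The corresponding classification of the pairs $[S_+,S_-]$ is Corollary~\ref{cor:pairs}. In section~\ref{sec:special} we discuss integral and real entries and compare our result with those of Hien and Duval--Mitschi. In particular, Hien's formula for $d=1$ holds if and only if no $\beta_j-\alpha_i$ is a non-negative integer.

\section{Confluent hypergeometric systems}

Let $\cD=\C[z^{\pm1}]\langle\partial_z\rangle$ and $\cH=\cD/\cD P$. The case $n<m$ is reduced to ours by $z\mapsto1/z$. After rescaling $z$, we assume from now on that
\[
\lambda=(-1)^d .
\]
We write $\N=\{0,1,2,\dots\}$ and $\Lambda=\C[X^{\pm1}]$.

Let $V$ be the space of solutions of $P$ on the universal covering of $\C^\times$, and let $\hV$ be the space of formal solutions at infinity. The substitution $\log z\mapsto\log z-2\pi\ii$ defines the monodromy $T$ on $V$ and the formal monodromy $\hT$ on $\hV$. The formal structure is classical and does not depend on any assumption on the parameters (see \cite[Chapter 3]{Ka}, \cite[Chapter V]{Lu}). One has
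\[
\hV=W\oplus\bigoplus_{k \bmod d}\C\,\hE_k .
\]
Here $W$ is the $m$-dimensional space of formal solutions without exponential factor. Moreover, $\hE_k=\hT^k\hE_0$ for $k\in\Z$, and
\[
\hE_0=\frac{(2\pi)^{(d-1)/2}}{\sqrt d}\,e^{-dz^{1/d}}z^\rho\,(1+\cdots),\qquad
d\rho=\sum_i\alpha_i-\sum_j\beta_j-\frac{n+m-1}2,
\]
where the dots stand for a formal series in $z^{-1/d}$ without constant term. Thus $\hE_k$ has the exponential factor $e^{q_k}$ with $q_k=-d\,e^{-2\pi\ii k/d}z^{1/d}$, and
\[
\hE_{k+d}=e^{-2\pi\ii d\rho}\hE_k=\kappa\hE_k .
\]
We call the $q_k$ and $0$ the \emph{exponents}, and write $\hV_q$ for the summand of $\hV$ with exponent $q$.

\begin{definition}
An ordering of the $n+m$ parameters, counted with multiplicity, is \emph{adapted} if $\gamma$ precedes $\gamma'$ whenever $\gamma'-\gamma$ is a positive integer, and $\alpha_i$ precedes $\beta_j$ whenever $\alpha_i=\beta_j$.
\end{definition}

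The ordering used in the introduction is adapted. We fix any adapted ordering $\gamma_1,\dots,\gamma_L$, where $L=n+m$. Put $\delta_\nu=1$ if $\gamma_\nu$ is one of the $\alpha$'s, and $\delta_\nu=-1$ if it is one of the $\beta$'s. Further, put
\[
a_\nu=e^{-2\pi\ii\gamma_\nu},\qquad F_\nu=\prod_{\mu\le\nu}(X-a_\mu)^{\delta_\mu},
\]
so that $F_0=1$ and $F_L=F$.

\begin{notation}\label{not:rat}
For $Q\in\C(X)$, let $\sum_kQ^0_kX^k$ and $\sum_kQ^\infty_kX^k$ be the expansions at $0$ and $\infty$. Let $\ord Q$ be the lowest power of $X$ in the first and $\deg Q$ the highest power in the second, with $\ord0=\infty$ and $\deg0=-\infty$. For $x\in\R\smallsetminus\Z$, put
\[
\langle Q\rangle=Q^\infty_0-Q^0_0=\sum_{b\in\C^\times}\Res_{b}Q\,\frac{dX}X,\qquad
[Q]_x=\sum_{k<x}Q^0_kX^k+\sum_{k>x}Q^\infty_kX^k .
\]
Then $[Q]_x$ is the only element of $\Lambda$ with $\ord(Q-[Q]_x)>x>\deg(Q-[Q]_x)$. Also, $Q$ lies in $\Lambda$ if and only if $\langle X^kQ\rangle=0$ for all $k\in\Z$.
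\end{notation}

\begin{notation}\label{not:p}
Define $e_j^\pm$ by the expansions
\[
F=-\kappa\sum_{j\ge0}e^+_jX^j\quad\text{at }0,\qquad F=\sum_{j\ge0}e^-_jX^{d-j}\quad\text{at }\infty .
\]
Thus $e_0^\pm=1$. We put $e_j^\pm=0$ for $j\notin\N$. For $x\notin\frac14\Z$ and an integer $k$ with $|k-x|<d/2$, let
\[
p^x_k=X^k\Big(1+\sum_{0<j<2|k-x|-d/2}e^\pm_jX^{\pm j}\Big),
\]
where $\pm$ is the sign of $x-k$. We extend this to all $k\in\Z$ by $p^x_{k+d}=\kappa\,p^x_k$.
\end{notation}

\section{Stokes matrices}\label{sec:stokes}

\subsection{Definition of the Stokes matrices}

By \emph{the ray $x$} we mean the ray $\arg z=2\pi x$ in the universal covering. We call it \emph{generic} if $x\notin\frac14\Z$. On the ray $x$,
\begin{equation}\label{eq:growth}
\re q_k=-d\,|z|^{1/d}\cos\frac{2\pi(k-x)}d .
\end{equation}
Hence distinct exponents have distinct real parts on a generic ray. In the range $|k-x|<d/2$, the number $\re q_k$ increases with $|k-x|$, and it is positive exactly if $|k-x|>d/4$.

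Let $\cS_x$ be the closed sector bounded by the rays $x^\pm=x\pm d/4$. It is a half-plane in the variable $z^{1/d}$. For $g\in V$ and $f\in\hV_q$, we write $g\sim f$ if $e^{-q}g$ has the asymptotic expansion $e^{-q}f$. For generic $x$, Borel summation with respect to $z^{1/d}$ yields an isomorphism
\[
\Sigma_x:\hV\longrightarrow V\quad\text{with}\quad \Sigma_xf\sim f\ \text{ on }\cS_x\ \text{ for all $q$ and all }f\in\hV_q ,
\]
see \cite[Chapters 7 and 8]{PS}. It is locally constant in $x$ and satisfies $\Sigma_{x+1}\hT=T\Sigma_x$.

\begin{definition}
The \emph{Stokes matrix} between generic directions $x$ and $y$ is $S_{y,x}=\Sigma_y^{-1}\Sigma_x$. The \emph{Stokes factor} at $x\in\frac14\Z$ is $K_x=S_{x+1/8,\,x-1/8}$. For a fixed generic $x$, we put
\[
S_+=S_{x+d/2,\,x},\qquad S_-=\hT^d\,S_{x-d/2,\,x}.
\]
\end{definition}

The matrices $S_\pm$ are the two transitions between opposite half-planes, with the formal monodromy included in $S_-$, as in \cite[\S3]{Hi}. In particular, $S_+^{-1}S_-=\Sigma_x^{-1}T^d\Sigma_x$. We will identify $\Sigma_x$ by the following standard argument.

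\begin{lemma}\label{lem:recog}
Let $x$ be generic, $g\in V$ and $f\in\hV_q$. Then $g=\Sigma_xf$ in each of the following cases:
\begin{enumerate}
\item $g\sim f$ on a generic ray of $\cS_x$ on which $q$ has the smallest real part among all exponents;
\item $g\sim f$ on one boundary ray of $\cS_x$, and $e^{-q}g$ grows at most polynomially on the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=\sum_{q'}\Sigma_xf_{q'}$ with $f_{q'}\in\hV_{q'}$. A function with a non-zero asymptotic expansion in powers and logarithms does not decay exponentially. So if $e^{-q}g$ grows at most polynomially on a generic ray of $\cS_x$, then $f_{q'}=0$ for all $q'$ with $\re q'>\re q$ on this ray. In case (1) this applies to every $q'\ne q$. In case (2) it applies to every $q'\ne q$ on one of the two boundary rays, since $q'-q$ changes sign between them. Hence $g=\Sigma_xf_q$, and $f_q=f$ because asymptotic expansions are unique.
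\end{proof}

\subsection{Ambiguity of Stokes matrices}\label{sec:ambiguity}

We use the local classification in the following form \cite[\S9.2]{PS}, \cite{Mal}. The category of germs of meromorphic connections at infinity is anti-equivalent, by taking solutions, to the category of Stokes data. For $\cH$, these data are the graded space $\hV$ together with $\hT$ and the $K_x$. Morphisms are the graded linear maps commuting with these operators. In the same way, the germ of the pull-back $[d]^*\cH$ under $z=\tau^d$ is classified by the class $[S_+,S_-]$ of the pair up to simultaneous conjugation by graded isomorphisms.

\section{The module of Mellin--Barnes integrals}

\subsection{The module and its solutions}

\begin{definition}
Let $N$ be the $\Lambda$-module with generators $g_0,\dots,g_L$ and relations
\begin{equation}\label{eq:rel}
g_\nu=(X-a_\nu)g_{\nu-1}\quad\text{if }\delta_\nu=1,\qquad
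(X-a_\nu)g_\nu=g_{\nu-1}\quad\text{if }\delta_\nu=-1 .
\end{equation}
Let $R:N\to\C(X)$ be the $\Lambda$-linear map with $R(g_\nu)=F_\nu$.
\end{definition}

Filtering by the submodules generated by $g_0,\dots,g_\nu$, or by $g_\nu,\dots,g_L$, we see that
\begin{equation}\label{eq:dims}
\dim N/\Lambda g_0\le m,\qquad \dim N/\Lambda g_L\le n .
\end{equation}
Note that $R$ need not be injective. Its kernel is the torsion of $N$, which carries the information specific to the resonant case.

In the integrands below, $X$ stands for $e^{-2\pi\ii s}$, so that $Tz^s=Xz^s$. Put
\[
\phi(s)=\frac{\prod_i\Gamma(\alpha_i-s)}{\prod_j\Gamma(1+\beta_j-s)} .
\]
For every $Q\in\C(X)$, the function $\Phi=\phi\,Q$ satisfies
\begin{equation}\label{eq:diff}
(-1)^d\prod_i(s-\alpha_i)\cdot\Phi(s)=\prod_j(s-1-\beta_j)\cdot\Phi(s-1).
\end{equation}
By Euler's reflection formula, $\Phi_\nu:=\phi\,F_\nu$ is the product of an entire function without zeros and of
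\begin{equation}\label{eq:Phi}
\frac{\prod_{\mu>\nu,\ \delta_\mu=1}\Gamma(\gamma_\mu-s)\ \prod_{\mu\le\nu,\ \delta_\mu=-1}\Gamma(s-\gamma_\mu)}
{\prod_{\mu\le\nu,\ \delta_\mu=1}\Gamma(1+s-\gamma_\mu)\ \prod_{\mu>\nu,\ \delta_\mu=-1}\Gamma(1+\gamma_\mu-s)} .
\end{equation}
Its poles therefore lie in the two sets
\[
Z^+_\nu=\bigcup_{\mu>\nu,\ \delta_\mu=1}(\gamma_\mu+\N),\qquad
Z^-_\nu=\bigcup_{\mu\le\nu,\ \delta_\mu=-1}(\gamma_\mu-\N).
\]
These sets are disjoint, because $\beta_j-\alpha_i\in\N$ implies that $\alpha_i$ precedes $\beta_j$. We define the formal series
\[
G_\nu=-\sum_{p\in Z^+_\nu}\Res_{s=p}\Phi_\nu(s)z^s,\qquad
\hG_\nu=\sum_{p\in Z^-_\nu}\Res_{s=p}\Phi_\nu(s)z^s .
\]
Up to a constant factor and a rotation of $z$, each $G_\nu$ is a Meijer $G$-function. We let $X$ act on $V$ by $T$ and on $W$ by $\hT$.

\begin{proposition}\label{prop:G}
There are $\Lambda$-linear maps $G:N\to V$ and $\hG:N\to W$ with $G(g_\nu)=G_\nu$ and $\hG(g_\nu)=\hG_\nu$. One has $G(g_L)=0$, and $\hG$ induces an isomorphism $N/\Lambda g_0\simeq W$.
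\end{proposition}

\begin{proof}
Let $\Psi(s)$ be the common value of the two sides of \eqref{eq:diff} for $\Phi=\Phi_\nu$. Then
\[
P\,\Res_{s=p}\Phi_\nu z^s=\Res_{s=p}\Psi z^s-\Res_{s=p+1}\Psi z^s ,
\]
so the series $PG_\nu$ and $P\hG_\nu$ telescope. If $p\in Z_\nu^+$ and $p-1\notin Z_\nu^+$, the order of the pole of $\Phi_\nu$ at $p$ is at most the number of $i$ with $\alpha_i=p$. Hence $\Psi$ is regular at $p$. If $p\in Z^-_\nu$ and $p+1\notin Z^-_\nu$, that order is at most the number of $j$ with $\beta_j=p$. Hence $\Psi$ is regular at $p+1$. It follows that $PG_\nu=P\hG_\nu=0$. Thus $\hG_\nu\in W$. Since $0$ is a regular singular point and $P$ has no other finite singularity, $G_\nu$ converges everywhere and lies in $V$.

Each relation \eqref{eq:rel} has the form $g_\mu=(X-a)g_{\mu'}$, where $\Phi_\mu=(X-a)\Phi_{\mu'}$ and $Z_\mu^\pm\subset Z^\pm_{\mu'}$. As $Z^+_{\mu'}$ and $Z^-_{\mu'}$ are disjoint, every pole of $\Phi_\mu$ in $Z^\pm_{\mu'}$ lies in $Z^\pm_\mu$. Therefore $(T-a)G_{\mu'}=G_\mu$ and $(\hT-a)\hG_{\mu'}=\hG_\mu$, and the two maps are well defined. We have $G_L=0$ and $\hG_0=0$, because $Z^+_L$ and $Z^-_0$ are empty.

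By \eqref{eq:dims}, it remains to show that the $m$ series $\hG_\nu$ with $\delta_\nu=-1$ are linearly independent. Fix such a $\nu$. Let $k$ be the number of $\mu\le\nu$ with $\delta_\mu=-1$ and $\gamma_\mu=\gamma_\nu$. Since the ordering is adapted, all Gamma factors in the denominator of \eqref{eq:Phi} are finite at $s=\gamma_\nu$, and exactly $k$ factors in the numerator have a pole there. So the monomial $z^{\gamma_\nu}(\log z)^{k-1}$ occurs in $\hG_\nu$. It does not occur in $\hG_\mu$ for $\mu<\nu$: either $\gamma_\nu\notin Z^-_\mu$, or $\Phi_\mu$ has a pole of order less than $k$ at $\gamma_\nu$. This proves the independence.
\end{proof}

\begin{definition}
The \emph{triple} $(M,u,\xi)$ of $\cH$ consists of $M=\hT|_W$, the vector $u=\hG_L\in W$, and the linear form $\xi$ on $W$ given by $\xi(\hG(g))=\langle R(g)\rangle$.
\end{definition}

The form $\xi$ is well defined because $R(\Lambda g_0)=\Lambda$. The triple and $F$ determine the module with its two end generators. Indeed, by Proposition~\ref{prop:G} and the last sentence of Notation~\ref{not:rat}, the map $(\hG,R)$ is an isomorphism
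\begin{equation}\label{eq:recover}
N\simeq\big\{(v,Q)\in W\times\C(X)\ \big|\ \langle X^kQ\rangle=\xi(M^kv)\text{ for all }k\in\Z\big\},
\end{equation}
under which $g_0=(0,1)$ and $g_L=(u,F)$.

\subsection{The companion representative}

Cut the ordered list into consecutive blocks $I_0,J_1,I_1,\dots,J_r,I_r$. The $I_j$ consist of $\alpha$'s and may be empty, and the $J_j$ consist of $\beta$'s. Let $A_j$ and $B_j$ be the products of the factors $X-a_\nu$ over $I_j$ and $J_j$. If $\gamma_\nu$ is the last element of $J_j$, put
\[
v_j=\hG_\nu,\qquad F_{(j)}=F_\nu=\frac{A_0\cdots A_{j-1}}{B_1\cdots B_j},
\]
and let $v_0=0$. For $1\le j\le r+1$, put $D_{jj}=1$ and perform the Euclidean divisions
\[
D_{l+1,j}A_l=D_{lj}B_l+C_{lj},\qquad \deg C_{lj}<\deg B_l,\qquad l=j-1,\dots,1 .
\]
We identify $C_{lj}$ with the column of its $\deg B_l$ coefficients, in increasing degree.

\begin{proposition}\label{prop:companion}
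The vectors $X^kv_j$ with $1\le j\le r$ and $0\le k<\deg B_j$ form a basis of $W$. In this basis, $M$ is block upper triangular. Its $j$-th diagonal block is the companion matrix of $B_j$. For $l<j$, its block $(l,j)$ has last column $C_{lj}$ and is zero elsewhere. The $l$-th block of $u$ is $C_{l,r+1}$, and $\xi(X^kv_j)=\langle X^kF_{(j)}\rangle$.
\end{proposition}

\begin{proof}
By \eqref{eq:rel} and Proposition~\ref{prop:G}, the module $W$ is generated by the $v_j$, with relations $B_jv_j=A_{j-1}v_{j-1}$, and $u=A_rv_r$. The divisions give $D_{l+1,j}A_lv_l=C_{lj}v_l+D_{lj}A_{l-1}v_{l-1}$. Hence $A_{j-1}v_{j-1}=\sum_{l<j}C_{lj}v_l$, and all assertions follow.
\end{proof}

\subsection{The tree representative}\label{sec:tree}

Let $w$ be a word of length $\ell$ in the letters $\alpha,\beta$. Its \emph{path} is the function $h$ on $\{0,\dots,\ell\}$, where $h(i)$ is the number of $\alpha$'s minus the number of $\beta$'s among the first $i$ letters. We call $h(i)$ the \emph{height} of the $i$-th letter. Let $\cO=\C[[t]]$. Let $N(w)$ be the $\cO$-module with generators $\eta_0,\dots,\eta_\ell$ and relations
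\[
\eta_{i'}=t\,\eta_i\qquad\text{whenever }|i-i'|=1\text{ and }h(i')=h(i)+1 .
\]
It is the completion of a graded module, in which $\eta_i$ has degree $h(i)$. The part of degree $k$ is spanned by the $t^{k-h(i)}\eta_i$ with $h(i)\le k$, and the relations identify neighbours. Consequently:
\begin{equation}\label{eq:intervals}
\parbox{0.82\textwidth}{The maximal intervals of the set $\{h\le k\}$ form a basis in degree $k$. Multiplication by $t$ sends such an interval to the maximal interval of $\{h\le k+1\}$ containing it.}
\end{equation}

For $b\in\C^\times$, let $w_b$ be the word spelt by the parameters $\gamma_\nu$ with $a_\nu=b$. It does not depend on the adapted ordering. Put $t=X-b$. Suppose that $i$ letters of $w_b$ occur among $\gamma_1,\dots,\gamma_\nu$. Then $F_\nu=t^{h(i)}U_\nu$ with a unit $U_\nu\in\cO$. By \eqref{eq:rel}, the element $\eta_i=U_\nu^{-1}g_\nu$ of $\cO\otimes_\Lambda N$ depends only on $i$, and we obtain
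\begin{equation}\label{eq:local}
\cO\otimes_\Lambda N=N(w_b),\qquad R(\eta_i)=t^{h(i)},\qquad g_0=\eta_0,\qquad g_L=t^{-h(\ell)}F\,\eta_\ell .
\end{equation}

\begin{proposition}\label{prop:tree}
Let $F/X=\sum_kc_k(X-b)^k$ be the Laurent expansion at $b$. The generalized eigenspace $W_b$ of $M$ has a basis $(\varepsilon_i)$, indexed by the positions $i$ of the letters $\beta$ in $w_b$, with the following properties.
\begin{enumerate}
\item $(M-b)\varepsilon_i=\varepsilon_{i'}$, where $i'$ is the last letter $\beta$ before $i$ of height $h(i)+1$. If there is no such letter, then $(M-b)\varepsilon_i=0$.
\item $\xi(\varepsilon_i)=1$ if $h(i)=-1$, and $\xi(\varepsilon_i)=0$ otherwise.
\item The coefficient of $\varepsilon_i$ in $u$ is $c_{h(i)}$ if $i$ is the last letter $\beta$ of its height, and $0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $W_b=N(w_b)/\cO\eta_0$. By \eqref{eq:intervals}, a basis in degree $k$ is given by the maximal intervals of $\{h\le k\}$ that do not contain $0$. Their left ends are exactly the letters $\beta$ of height $k$. So the classes $\varepsilon_i$ of the elements $X\eta_i$, for the letters $\beta$, form a basis of $W_b$.

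If $h(i)\le k$, the maximal interval of $\{h\le k\}$ containing $i$ begins at the last letter $\beta$ of height $k$ in a position $\le i$, and at $0$ if there is no such letter. For $k=h(i)+1$ this gives (1). For $i=\ell$ it gives (3), because $g_L=\sum_{k\ge h(\ell)}c_kt^{k-h(\ell)}X\eta_\ell$ and $c_k=0$ for $k<h(\ell)$. Finally, $\xi(\varepsilon_i)=\Res_bt^{h(i)}\,dX$, which is (2).
\end{proof}

\section{The Stokes matrices of the confluent hypergeometric equation}

\subsection{The sectorial solutions}

For generic $x$, define a linear map $\iota_x:\hV\to N$ by
\[
\iota_x(\hE_k)=p^x_k\,g_0,\qquad \iota_x(\hG(g))=g-[R(g)]_x\,g_0\quad(g\in N).
\]
The second formula vanishes for $g\in\Lambda g_0$, so $\iota_x$ is well defined. The rational function $R_x(f):=R(\iota_xf)$ is given in the basis of Proposition~\ref{prop:companion} by
\begin{equation}\label{eq:Rx}
R_x(\hE_k)=p^x_k,\qquad R_x(X^kv_j)=X^kF_{(j)}-[X^kF_{(j)}]_x .
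\end{equation}

\begin{proposition}\label{prop:sigma}
For every generic $x$, we have $\Sigma_x=G\circ\iota_x$.
\end{proposition}

\begin{proof}
\emph{Step 1: the summand $W$.} Let $v\in W$, $g=\iota_xv$ and $Q=R(g)$. Then $\hG(g)=v$ and $\ord Q>x>\deg Q$. For real $\sigma$ outside the sets $\re\gamma_\nu+\Z$, consider
\[
I_\sigma(z)=\frac1{2\pi\ii}\int_{\re s=\sigma}\phi(s)\,Q(X)\,z^s\,ds,\qquad z\in\cS_x .
\]
In a vertical strip and for large $|\im s|$, Stirling's formula bounds $|\phi(s)|$ by $e^{-\pi d|\im s|/2}$ times a power of $|\im s|$. On $\cS_x$ we have
\[
|z^s|\le|z|^{\re s}\,e^{-2\pi x\im s+\pi d|\im s|/2}.
\]
Since $|X|=e^{2\pi\im s}$, the function $Q(X)e^{-2\pi x\im s}$ decays exponentially as $\im s\to\pm\infty$. Hence the integral converges, we may shift the line of integration, and $I_\sigma=O(|z|^\sigma)$ uniformly on $\cS_x$.

By \eqref{eq:diff} and $d\ge1$, replacing $s$ by $s+1$ multiplies the integrand by a factor $O(|z|/\re s)$ for large $\re s$. So $I_{\sigma+k}(z)\to0$ as the integer $k$ tends to infinity. Thus $-I_\sigma$ is the sum of the residues to the right of the line. Write $g$ as a $\Lambda$-linear combination of the $g_\nu$, and split the residues of each term according to $Z^\pm_\nu$. For $\sigma<\min_i\re\alpha_i$ we obtain
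\[
G(g)=v_{>\sigma}+I_\sigma ,
\]
where $v_{>\sigma}$ is the finite sum of the terms $z^p(\log z)^k$ of $v$ with $\re p>\sigma$. Letting $\sigma\to-\infty$, we find $G(g)\sim v$ on $\cS_x$. By Lemma~\ref{lem:recog}(2), $G(g)=\Sigma_xv$.

\smallskip
\emph{Step 2: a relation.} Put $E_k=T^kG_0$. We have $\iota_x(M^ku)=X^kg_L-[X^kF]_x\,g_0$ and $G(g_L)=0$. So Step 1 gives, for all $k\in\Z$,
\begin{equation}\label{eq:star}
\kappa\sum_{k+j<x}e^+_jE_{k+j}=\sum_{k+d-j>x}e^-_jE_{k+d-j}+\Sigma_x(M^ku).
\end{equation}

\smallskip
\emph{Step 3: the solutions $\hE_k$ with $|k-x|<d/4$.} The function $E_0$ is Meijer's function $G^{n,0}_{m,n}$ with upper parameters $1+\beta_j$ and lower parameters $\alpha_i$. By a theorem of Barnes, which needs no condition on the parameters, $E_0\sim\hE_0$ for $|\arg z|<\pi d/2$ (see \cite[\S5.7, Theorem 5]{Lu} and \cite{Br}). On generic rays close to the ray $0$, the exponent $q_0$ has the smallest real part. Lemma~\ref{lem:recog}(1) and an application of $T^k$ show that
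\begin{equation}\label{eq:Ek}
\Sigma_x\hE_k=E_k\qquad\text{for }|k-x|<d/4 .
\end{equation}
This is the assertion in the present range. Varying $x$, we also see that $E_l\sim\hE_l$ on every ray at distance less than $d/2$ from $l$.

\smallskip
\emph{Step 4: the remaining $\hE_k$.} Let $x-d/2<k<x^-$, and put
\[
Y=G(\iota_x\hE_k)=\sum_{k\le l<2x^--k}e^+_{l-k}E_l .
\]
The indices $l\ne k$ in this sum satisfy $|l-x^-|<|k-x^-|<d/4$. By \eqref{eq:growth}, we have $Y\sim\hE_k$ on the ray $x^-$.

Since $2x^--k<x$, relation \eqref{eq:star} expresses $Y$ as a linear combination of $\Sigma_x(M^ku)$ and of the $E_l$ with $2x^--k<l\le k+d$. These indices satisfy
\[
|l-x^+|\le k+d-x^+,\qquad\text{and}\qquad d/4<k+d-x^+<d/2 .
\]
So on the ray $x^+$ we have $\re q_l\le\re q_{k+d}=\re q_k$ and $\re q_k>0$. Therefore $e^{-q_k}Y$ grows at most polynomially on this ray. By Lemma~\ref{lem:recog}(2), $Y=\Sigma_x\hE_k$.

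The case $x^+<k<x+d/2$ is symmetric. Here $Y=\sum_{2x^+-k<l\le k}e^-_{k-l}E_l$, and $Y\sim\hE_k$ on the ray $x^+$. Relation \eqref{eq:star}, with $k-d$ in place of $k$, expresses $Y$ by $\Sigma_x(M^{k-d}u)$ and the $E_l$ with $k-d\le l<2x^+-k$. These satisfy $|l-x^-|\le x^--k+d$, and this bound lies between $d/4$ and $d/2$. We conclude as before.
\end{proof}

\begin{remark}\label{rem:V}
It follows that $G$ is surjective. By \eqref{eq:dims}, it induces an isomorphism $N/\Lambda g_L\simeq V$. The $G_\nu$ are explicit series at the origin. So Proposition~\ref{prop:sigma} also solves the connection problem between $0$ and $\infty$ for all parameters.
\end{remark}

\subsection{The companion representation}

We now prove the main result. Together with Proposition~\ref{prop:companion} and \eqref{eq:Rx}, it gives every entry of every Stokes matrix, and in particular of $S_\pm$, with respect to an explicit basis of formal solutions.

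\begin{theorem}\label{thm:main}
Let $n>m\ge0$, and let $\alpha\in\C^n$ and $\beta\in\C^m$ be arbitrary. Let $x$ and $y$ be generic. For $f\in\hV$, let $f_W$ be its component in $W$ and put $Q=R_x(f)/F$. Then
\begin{equation}\label{eq:main}
S_{y,x}f=f_W-[Q]_{y-d/2}(M)\,u+\sum_{|l-y|<d/2}\big\langle p^{\,d/2-y}_{d-l}\,Q\big\rangle\,\hE_l .
\end{equation}
\end{theorem}

\begin{proof}
Put $y^*=d/2-y$. Define $\Pi:N\to\hV$ by
\[
\Pi(g)=\hG(g)-[R(g)/F]_{y-d/2}(M)\,u+\sum_{|l-y|<d/2}\big\langle p^{y^*}_{d-l}\,R(g)/F\big\rangle\,\hE_l .
\]
The right-hand side of \eqref{eq:main} is $\Pi(\iota_xf)$. By Proposition~\ref{prop:sigma}, it suffices to show that $\Pi=\Sigma_y^{-1}G$. Both maps vanish on $\Lambda g_L$, and $N=\iota_y(\hV)+\Lambda g_L$ by Remark~\ref{rem:V}. So we only have to prove that $\Pi\circ\iota_y$ is the identity.

Let $f=v+\sum_{|k-y|<d/2}\omega_k\hE_k$ with $v\in W$, and let now $Q=R_y(f)/F$. We have $\ord R_y(f)>y-d/2$ and $\deg R_y(f)<y+d/2$. Hence
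\begin{equation}\label{eq:supp}
\ord Q>y-d/2>\deg Q .
\end{equation}
Thus $[Q]_{y-d/2}=0$, and the component of $\Pi(\iota_yf)$ in $W$ is $v$. It remains to show that $\omega_l=\langle p^{y^*}_{d-l}Q\rangle$ for $|l-y|<d/2$.

First let $l<y$. We compare the coefficients of $X^l$ in the expansions of $R_y(f)=FQ$ at $0$. Neither $R_y(v)$ nor the $p^y_k$ with $k>y$ contribute, since they have order greater than $y$. For $l<y^-$ we get
\[
\sum_{k\le l}e^+_{l-k}\,\omega_k=-\kappa\sum_{k\le l}e^+_{l-k}\,Q^0_k ,
\]
so $\omega_l=-\kappa Q^0_l$ by induction on $l$. For $y^-<l<y$ we get
\[
\omega_l+\sum_{k<2y^--l}e^+_{l-k}\,\omega_k=-\kappa\sum_{k\le l}e^+_{l-k}\,Q^0_k ,
\]
and therefore $\omega_l=-\kappa\sum_{0\le j<2(l-y^-)}e^+_j\,Q^0_{l-j}$. All indices of $Q^0$ in these two formulae for $\omega_l$ exceed $y-d/2$. For such an index $k$, \eqref{eq:supp} gives $-Q^0_k=\langle X^{-k}Q\rangle$. Moreover, $0<y^*+l<d/2$ and $2(y^*+l)-d/2=2(l-y^-)$. By Notation~\ref{not:p}, in both cases
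\[
\omega_l=\kappa\,\langle p^{y^*}_{-l}\,Q\rangle=\langle p^{y^*}_{d-l}\,Q\rangle .
\]

For $l>y$ we compare the expansions at $\infty$ in the same way. This gives
\[
\omega_l=Q^\infty_{l-d}\quad\text{for }l>y^+,\qquad
\omega_l=\sum_{0\le j<2(y^+-l)}e^-_j\,Q^\infty_{l+j-d}\quad\text{for }y<l<y^+ .
\]
All indices $k$ of $Q^\infty$ occurring here are less than $y-d/2$, so $Q^\infty_k=\langle X^{-k}Q\rangle$. Since $0<d-l-y^*<d/2$ and $2(d-l-y^*)-d/2=2(y^+-l)$, we obtain again $\omega_l=\langle p^{y^*}_{d-l}Q\rangle$.
\end{proof}

The individual Stokes factors are much simpler than their products.

\begin{corollary}\label{cor:factors}
Let $x\in\frac14\Z$. The factor $K_x$ fixes the elements of $W$ and the $\hE_k$ with $-d/2\le k-x<d/2$, with the following exceptions.
\begin{enumerate}
\item If $x\in\Z$, then $K_xv=v-\xi(M^{-x}v)\,\hE_x$ for $v\in W$.
\item If $|k-x|<d/2$ and $j=2|k-x|-d/2$ is a positive integer, then $K_x\hE_k=\hE_k\mp e^\pm_j\hE_{k\pm j}$, where $\pm$ is the sign of $x-k$.
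\item If $k=x-d/2$, then $K_x\hE_k=\hE_k+\kappa^{-1}M^ku-e^+_{d/2}\hE_x$. The last term is absent for odd $d$.
\end{enumerate}
For $d=1$, the direction $1/8$ and the decomposition $\hV=W\oplus\C\hE_1$, we have
\begin{equation}\label{eq:d1}
S_+=\left(\begin{array}{c|c}1_m&u\\\hline0&1\end{array}\right),\qquad
S_-=\left(\begin{array}{c|c}M&0\\\hline\xi&\kappa\end{array}\right).
\end{equation}
\end{corollary}

\begin{proof}
We compare the formulae of Proposition~\ref{prop:sigma} at $x'=x-1/8$ and $x''=x+1/8$. The truncation $[Q]$ changes only if $x\in\Z$, and then $[Q]_{x'}-[Q]_{x''}=\langle X^{-x}Q\rangle X^x$. Together with \eqref{eq:Ek}, this gives (1).

For $|k-x|<d/2$, the polynomial $p_k$ changes only in case (2), and then $p^{x''}_k-p^{x'}_k=\pm e_j^\pm X^{k\pm j}$. Since $|k\pm j-x''|<d/4$, we can again use \eqref{eq:Ek}.

For $k=x-d/2$, we have
\[
\Sigma_{x'}\hE_k=\sum_{j<d/2}e^+_jE_{k+j},\qquad \Sigma_{x''}\hE_{k+d}=\sum_{j<d/2}e^-_jE_{k+d-j}.
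\]
So (3) is relation \eqref{eq:star} for the direction $x''$. Finally, for $d=1$ we have $S_+=K_{1/2}$ and $S_-=\hT K_0^{-1}$.
\end{proof}

\subsection{The normal form}

Recall that a \emph{reduction of size $q$} replaces a factor $\alpha^q\beta^q\alpha^q$ of a word by $\alpha^q$, or a factor $\beta^q\alpha^q\beta^q$ by $\beta^q$. A word is \emph{reduced} if it admits no reduction.

\begin{lemma}\label{lem:words}
\leavevmode
\begin{enumerate}
\item If $w'$ arises from $w$ by a reduction of size $q$, then $N(w)\simeq N(w')\oplus\cO/t^q\cO$. The first and the last generator of $N(w)$ correspond to those of $N(w')$.
\item Let $w$ be reduced, and let $N'$ be an $\cO$-module of finite length. Then the isomorphism class of $(N(w)\oplus N',\eta_0,\eta_\ell)$ determines $w$ and $N'$.
\item If $w$ is reduced, then no non-zero idempotent endomorphism of $N(w)$ annihilates both $\eta_0$ and $\eta_\ell$.
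\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta_0,\dots,\zeta_3$ be the generators at the ends of the three runs of the factor. The generators inside the runs can be eliminated, and only $\zeta_0$ and $\zeta_3$ occur in relations outside the factor. For $\alpha^q\beta^q\alpha^q$, the relations are $t^q\zeta_0=\zeta_1=t^q\zeta_2=\zeta_3$. Replacing $\zeta_2$ by $\zeta_2-\zeta_0$ splits off $\cO/t^q\cO$ and leaves the relation $t^q\zeta_0=\zeta_3$. For $\beta^q\alpha^q\beta^q$, the relations are $\zeta_0=t^q\zeta_1=\zeta_2=t^q\zeta_3$, and we replace $\zeta_1$ by $\zeta_1-\zeta_3$.

\smallskip
For (2) and (3), we first describe the path of a reduced word. Let $l_1,l_2,\dots$ be the lengths of its maximal runs. No inner run has length at most that of both its neighbours. Hence
\[
l_1<\dots<l_p\ge l_{p+1}>l_{p+2}>\cdots
\]
for some $p$. The path therefore oscillates with growing amplitude up to the $p$-th run, which joins its minimum $H'$ and its maximum $H$, and with decreasing amplitude afterwards. Cut the path at its first and at its last visit to the level $H$. On the initial part, the local minima strictly decrease and the local maxima strictly increase, counting the starting point. The same holds for the final part, read backwards. The middle part is either empty or equal to $\beta^{H-H'}\alpha^{H-H'}$. The second case occurs exactly if neither of the outer parts reaches $H'$.

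\smallskip
(2) The number $h(\ell)$ is determined by the ratio of $\eta_\ell$ and $\eta_0$ modulo torsion. For $k\ge0$, let $\mu(k)$ be the minimum of $h$ on the maximal interval of $\{h\le k\}$ containing $0$. By \eqref{eq:intervals}, the highest power of $t$ dividing $t^k\eta_0$ is $t^{k-\mu(k)}$. Also, $H$ is the least $k\ge\max(0,h(\ell))$ with $t^k\eta_0=t^{k-h(\ell)}\eta_\ell$. Adding $N'$ affects none of this. So $\mu$, $H$ and $H'=\mu(H)$ are invariants.

They determine the initial part, which is empty if $H=0$. If $H>0$, it descends from $0$ to $\mu(0)$, rises to the first level $k<H$ with $\mu(k)<\mu(k-1)$, descends to $\mu(k)$, and so on, until it finally rises to $H$. The final part is recovered from $\eta_\ell$ in the same way, and then the middle part is known as well. This determines $w$. The structure theorem for $\cO$-modules then determines $N'$.

\smallskip
(3) Let $\pi$ be an endomorphism annihilating $\eta_0$ and $\eta_\ell$. The $\eta_i$ at the local minima $i$ of the path, end points included, form a basis of $N(w)/tN(w)$. By the description above, each local minimum $i$ is the unique lowest point of a maximal interval $I$ of some $\{h\le k\}$, where $I$ contains $0$ or $\ell$. Indeed, in the initial part take for $k$ the preceding local maximum, or $k=0$ if $i=0$. Argue symmetrically in the final part, and take $k=H$ in the middle part.

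Now $t^{k-h(i)}\eta_i$ is a multiple of $\eta_0$ or $\eta_\ell$, so $t^{k-h(i)}\pi(\eta_i)=0$. The set $\{i\}$ is the only maximal interval of $\{h\le h(i)\}$ contained in $I$. Hence the coefficient of $I$ in degree $k$ in $t^{k-h(i)}\pi(\eta_i)$ is the $i$-th diagonal entry of $\pi$ on $N(w)/tN(w)$. So $\pi$ has trace zero on this space. If $\pi$ is idempotent, it vanishes by Nakayama's lemma.
\end{proof}

For each $b$, apply reductions to $w_b$ until a reduced word $w_b^\circ$ is reached. Let $\mathcal Q_b$ be the multiset of their sizes. By Lemma~\ref{lem:words}(1) and (2), neither depends on the choices made. Every word is realized by suitable parameters, so there is a hypergeometric system $\cH^\circ$ with words $w_b^\circ$. It has the same $d$ and the same $F$ as $\cH$. Finally, put $\cK_{b,q}=\cD/\cD(z\partial_z-\gamma)^q$, where $e^{-2\pi\ii\gamma}=b$.

\begin{theorem}\label{thm:normal}
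For arbitrary parameters, there is an isomorphism of germs at infinity
\[
\cH\simeq\cH^\circ\oplus\bigoplus_{b}\ \bigoplus_{q\in\mathcal Q_b}\cK_{b,q},
\]
and the germ of $\cH^\circ$ is indecomposable. Two hypergeometric systems with the same $d$ and $\lambda$ have isomorphic germs if and only if they have the same $w_b^\circ$ and $\mathcal Q_b$ for all $b$.

In particular, the Stokes matrices have a unique normal form: they are given by \eqref{eq:main} or Corollary~\ref{cor:factors}, where $(M,u,\xi)$ is the direct sum of the triples of Proposition~\ref{prop:tree} for the words $w_b^\circ$ and of Jordan blocks of eigenvalue $b$ and size $q\in\mathcal Q_b$, on which $u$ and $\xi$ vanish.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:factors}, the Stokes data are determined by $F$ and the triple. By \eqref{eq:local} and Lemma~\ref{lem:words}(1), the triple of $\cH$ is the direct sum of the triple of $\cH^\circ$ and of the stated Jordan blocks. Here $\xi$ vanishes on these blocks because $R$ vanishes on torsion elements. By section~\ref{sec:ambiguity}, we obtain the decomposition. The triple of $\cH^\circ$ depends only on the words $w^\circ_b$, by Proposition~\ref{prop:tree}. So equal invariants imply isomorphic germs.

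Conversely, suppose that two germs are isomorphic. The characteristic polynomials $\chi_A$ of $T$ and $\chi_B$ of $M$ then agree, and so does $F$. An isomorphism of the Stokes data commutes with $\hT$, so it multiplies all $\hE_k$ by the same scalar. We may take this scalar to be $1$. By parts (1) and (3) of Corollary~\ref{cor:factors}, the restriction to $W$ is then an isomorphism of triples. By \eqref{eq:recover} and \eqref{eq:local}, the objects $(N(w_b),\eta_0,\eta_\ell)$ of the two systems are isomorphic. Lemma~\ref{lem:words}(1) and (2) show that the invariants agree.

Finally, assume that all $w_b$ are reduced, and consider a direct sum decomposition of the Stokes data. The lines $\C\hE_k$ are permuted cyclically by $\hT$, so they all lie in one summand. We obtain an $M$-stable decomposition $W=W'\oplus W''$ in which $W''$ is the other summand. Corollary~\ref{cor:factors} gives $\xi|_{W''}=0$ and $u\in W'$. In the description \eqref{eq:recover}, the map $(v,Q)\mapsto(v'',0)$, where $v''$ is the component of $v$ in $W''$, is an idempotent endomorphism of $N$ annihilating $g_0$ and $g_L$. By Lemma~\ref{lem:words}(3) it vanishes at every $b$. Hence $W''=0$.
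\end{proof}

For $d\ge2$, the pair $[S_+,S_-]$ only remembers the pull-back $[d]^*\cH$. The resulting equivalence is as follows.

\begin{corollary}\label{cor:pairs}
Two hypergeometric systems $\cH$ and $\cH'$ with the same $d$ and $\lambda$ have the same class $[S_+,S_-]$ if and only if both of the following conditions hold.
\begin{enumerate}
\item There is a $d$-th root of unity $\zeta$ with $w'^{\,\circ}_{\zeta b}=w^\circ_b$ for all $b$.
\item The multisets of pairs $(b^d,q)$, taken over all $b$ and all $q\in\mathcal Q_b$, respectively $q\in\mathcal Q'_b$, coincide.
\end{enumerate}
\end{corollary}

\begin{proof}
Twisting by $z^{k/d}$ shifts all parameters by $k/d$ and does not change the pull-back. The germ of $[d]^*\cK_{b,q}$ is classified by $(b^d,q)$. So the conditions are sufficient, by Theorem~\ref{thm:normal}.

Conversely, suppose that the pull-backs have isomorphic germs. The germ of $[d]_*[d]^*\cH$ is the sum of the $d$ twists of $\cH$. Its irregular indecomposable summands are the twists of $\cH^\circ$. By the Krull--Schmidt theorem, $\cH'^{\,\circ}$ is one of them, which gives (1). Cancelling $[d]^*\cH^\circ\simeq[d]^*\cH'^{\,\circ}$, again by Krull--Schmidt, gives (2).
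\end{proof}

\section{Some special cases}\label{sec:special}

\subsection{The cyclotomic and the real case}

\begin{corollary}\label{cor:ring}
Let $\mathcal R\subset\C$ be a subring. Suppose that, for some adapted ordering and some choice of blocks, all $A_j$ and $B_j$ lie in $\mathcal R[X]$ and have invertible constant terms. Then the formal monodromy and all Stokes matrices lie in $\GL_n(\mathcal R)$, in the basis given by Proposition~\ref{prop:companion} and $\hE_1,\dots,\hE_d$. This applies to:
\begin{enumerate}
\item $\mathcal R=\Z[a_1^{\pm1},\dots,a_L^{\pm1}]$, for all parameters;
\item $\mathcal R=\Z$, if the parameters are rational and Galois conjugate roots of unity $b$ have the same word $w_b$;
\item $\mathcal R=\R$, if $w_{\bar b}=w_b$ for all $b$.
\end{enumerate}
\end{corollary}

\begin{proof}
The divisions in Proposition~\ref{prop:companion} take place in $\mathcal R[X]$, and $\det M$ and $\kappa$ are units. The expansions of $F^{\pm1}$ and $F_{(j)}$ at $0$ and $\infty$ have coefficients in $\mathcal R$. So \eqref{eq:main} has entries in $\mathcal R$, and so does its inverse $S_{x,y}$. Case (1) is clear. For (2) and (3), go through the common word of a set of conjugates letter by letter, and list the corresponding parameters of all the conjugates next to each other. This gives an adapted ordering as required.
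\end{proof}

For non-resonant parameters, the condition in (2) just says that $\chi_A$ and $\chi_B$ are products of cyclotomic polynomials. In this situation, \cite{Hi} obtains $\GL_n(\Z)$ for $d=1$ and $\GL_n(\Q)$ for $d\ge2$, under the further assumptions recalled in the introduction.

\subsection{Comparison with the results of Hien and Duval--Mitschi}

Let $d=1$ and $m\ge1$. Suppose that there is an adapted ordering in which all $\beta$'s precede all $\alpha$'s. Then we can take $r=1$, $A_0=1$, $B_1=\chi_B$ and $A_1=\chi_A$. In Proposition~\ref{prop:companion}, $M$ is the companion matrix of $\chi_B$, the vector $u$ is the remainder of $\chi_A$ modulo $\chi_B$, and $\xi=(-\chi_B(0)^{-1},0,\dots,0)$. With these values, \eqref{eq:d1} is exactly the pair in \cite[\S5.1]{Hi}. This pair can be written down for all parameters, and we can say when it is correct.

\begin{corollary}\label{cor:hien}
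Let $d=1$. Hien's pair represents the class $[S_+,S_-]$ of section~\ref{sec:stokes} if and only if $\beta_j-\alpha_i\notin\N$ for all $i,j$.
\end{corollary}

\begin{proof}
If the condition holds, an ordering as above exists. Otherwise some $w_b$ contains a factor $\alpha\beta$, say in the positions $i$ and $i+1$. By \eqref{eq:intervals}, the element $\eta_{i+1}-\eta_{i-1}$ is non-zero and is annihilated by $t$, hence by $R$. Since $R$ is injective on $\cO\eta_0$, its class in $W_b$ is an eigenvector of $M$ in the kernel of $\xi$. The existence of such an eigenvector is a property of the class $[S_+,S_-]$. Hien's pair has none: if $\deg p<m$ and $\langle X^kp/\chi_B\rangle=0$ for all $k$, then $p/\chi_B\in\Lambda$, so $p=0$.
\end{proof}

If $w_b=\beta^k$, the heights are $-1,\dots,-k$. Proposition~\ref{prop:tree} then gives one Jordan block, the covector $(1,0,\dots,0)$, and the Taylor coefficients of $(X-b)^kF/X$ at $b$. After rescaling the basis of $W$ by a constant, this is the Jordan form of \cite[\S5.2]{Hi}.

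The assumption of Duval and Mitschi says that each word contains at most one letter $\beta$. For $w_b=\alpha^k\beta\alpha^l$, the line $W_b$ has $\xi\ne0$ exactly if $k=0$, and it carries a non-zero component of $u$ exactly if $l=0$. For $k=l=0$, the product of the two numbers is $\Res_b F\,dX/X$. For $d=1$, this is the invariant which is matched with the Gamma factors of \cite{DM} in \cite[\S6.2]{Hi}.

\subsection{Examples}

\begin{example}\label{ex:eight}
Let $n=3$ and $m=2$, and let all parameters be integers. Then $F=X-1$, $\kappa=1$ and $F/X=t-t^2+\cdots$ with $t=X-1$. Let $J$ be the upper triangular unipotent Jordan block of size $2$. Proposition~\ref{prop:tree} gives the following entries for \eqref{eq:d1}.
\[
\begin{array}{c|c|c|c|c|c|c}
w_1&\text{heights of the }\beta\text{'s}&M&\xi&{}^tu&w_1^\circ&\mathcal Q_1\\\hline
\beta\beta\alpha\alpha\alpha&-1,-2&J&(1,0)&(0,0)&w_1&\emptyset\\
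\alpha\beta\beta\alpha\alpha&0,-1&J&(0,1)&(0,0)&w_1&\emptyset\\
\alpha\alpha\beta\beta\alpha&1,0&J&(0,0)&(1,0)&w_1&\emptyset\\
\alpha\alpha\alpha\beta\beta&2,1&J&(0,0)&(-1,1)&w_1&\emptyset\\
\beta\alpha\alpha\alpha\beta&-1,1&1_2&(1,0)&(0,1)&w_1&\emptyset\\
\beta\alpha\beta\alpha\alpha&-1,-1&1_2&(1,1)&(0,0)&\beta\alpha\alpha&\{1\}\\
\beta\alpha\alpha\beta\alpha&-1,0&1_2&(1,0)&(0,0)&\beta\alpha\alpha&\{1\}\\
\alpha\beta\alpha\alpha\beta&0,1&1_2&(0,0)&(0,1)&\alpha\alpha\beta&\{1\}\\
\alpha\alpha\beta\alpha\beta&1,1&1_2&(0,0)&(0,1)&\alpha\alpha\beta&\{1\}\\
\alpha\beta\alpha\beta\alpha&0,0&1_2&(0,0)&(0,0)&\alpha&\{1,1\}
\end{array}
\]
The ten words give eight classes. Only the first is represented by the pair of Corollary~\ref{cor:hien}.
\end{example}

\begin{example}
Let $n=3$, $m=0$ and $\alpha=0$. This is the quantum differential equation of $\mathbb P^2$, with $F=(X-1)^3$ and $\kappa=1$. For $x=\pm1/8$ we have $p^x_k=X^k$ for $k=-1,0,1$. By \eqref{eq:main} with $x=1/8$ and $y=13/8$, the coefficient of $\hE_l$ in $S_+\hE_k$ is
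\[
\Big\langle\frac{X^{k-l}}{(X-1)^3}\Big\rangle=\binom{l-k+2}2,\qquad k,l\in\{-1,0,1\}.
\]
This is the Gram matrix of the exceptional collection $\cO(-1),\cO,\cO(1)$ on $\mathbb P^2$, in agreement with \cite{Gu}.
\end{example}

\end{document}
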